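\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\res}[1]{_{\upharpoonright #1}}

\title[The intersection property of $\ell^1(\Sigma)$ for solvable groups]{On the intersection property of $\ell^1(\Sigma)$ in $C^*$-crossed products by solvable groups and their representations}
\author{Claude}
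\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be an action of a discrete amenable group on a compact Hausdorff space, with locally virtually solvable stabilizers. We prove that every closed ideal of the crossed product $C^*(\Sigma)$ is the closure of its intersection with the Banach algebra $\ell^1(\Sigma)$. Thus the image of $\ell^1(\Sigma)$ has the intersection property for closed ideals in every representation of $C^*(\Sigma)$. In particular, every solvable discrete group is $*$-regular, a statement that is false for connected solvable Lie groups. The main step concerns Banach spaces: if a solvable group acts by linear isometries without almost invariant vectors, then some summable function on the group with sum one acts as zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma=(X,G)$ consist of a compact Hausdorff space $X$ and a discrete amenable group $G$ acting on it by homeomorphisms. We write $\ell^1(\Sigma)$ for the Banach $*$-algebra of series $\sum_g a_g\delta_g$ with $a_g\in C(X)$ and $\sum_g\|a_g\|<\infty$. Its enveloping $C^*$-algebra is the crossed product $C^*(\Sigma)$. When $X$ is a point, these algebras are $\ell^1(G)$ and $C^*(G)$. A basic problem is to find concrete subalgebras from which the ideals of $C^*(\Sigma)$ can be read off. We start from a theorem of Svensson and Tomiyama.

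\begin{thm}[{\cite[Corollary 4.4]{ST}}]
If $G=\mathbb{Z}$, then every non-zero ideal of $C^*(\Sigma)$ contains a non-zero element that commutes with $C(X)$.
\end{thm}

Such an intersection property distinguishes an ideal from zero. To distinguish closed ideals from one another, one needs it in every quotient of $C^*(\Sigma)$. The image of the commutant may lose it in a quotient \cite[Example 4.5]{ST}. The algebra $\ell^1(\Sigma)$ is another natural candidate, and the need to compare its ideals with those of $C^*(\Sigma)$ is pointed out in \cite{JST}. It is called \emph{$*$-regular} if every closed ideal $I$ of $C^*(\Sigma)$ is the closure of $I\cap\ell^1(\Sigma)$; see \cite{Ba} for the general notion. A locally compact group is called $*$-regular if the same holds for its $L^1$-algebra inside its full $C^*$-algebra.

The problem of deciding which groups are $*$-regular goes back to \cite{BLSV}, where amenability is shown to be necessary and polynomial growth to be sufficient. Boidol proved that metabelian groups are $*$-regular \cite{Bo2}, but that some connected solvable Lie groups are not \cite{Bo1}. For discrete amenable groups it is open even whether every non-zero closed ideal of $C^*(G)$ meets $\ell^1(G)$ \cite[Remark 3.6]{LN}. The closest recent work is that of Austad and Raum \cite{AR}. They establish this weaker property for all actions of locally virtually polycyclic groups and of metabelian groups, as well as for several classes of non-amenable groups.

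Here we prove that \emph{every solvable discrete group is $*$-regular}. More generally, this holds for every group whose finitely generated subgroups are virtually solvable (Theorem~\ref{groups}). No finiteness condition is imposed on the abelian sections, so free solvable groups and finitely iterated wreath products of abelian groups are included. It follows that $\ell^1(\Sigma)$ is $*$-regular whenever all stabilizers are locally virtually solvable (Theorem~\ref{systems}). The intersection property then holds in every representation (Corollary~\ref{inter}). We do not settle the problem for all amenable discrete groups.

An intersection property in $C^*(\Sigma)$ itself can be proved by working at generic points, as in \cite{ST,AR}. For $*$-regularity we need a summable function that vanishes \emph{exactly} in a prescribed representation, so the points where the stabilizers jump cannot be discarded. Moreover, the functional calculus used for polynomial growth is not available. In Section~\ref{abelian} we stratify the dual of an abelian normal subgroup according to stabilizers, and glue annihilating functions across the strata. The obstruction to gluing is an isometric representation on a Banach space built from a quotient of $\ell^1(G)$. We therefore run the induction for Banach space representations, and arrive at Theorem~\ref{banach}: in the absence of almost invariant vectors, some summable function with sum one acts as zero. The central extensions produced by the induction are treated in Section~\ref{central}. In Section~\ref{ideals} we return to Hilbert spaces and derive the results on ideals.

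Several ingredients are borrowed. Reduction along abelian normal subgroups is Mackey's method, and it also underlies \cite{AR}. The use of a total family of states with unique extensions follows \cite{ST}. Approximate Hilbert--Schmidt intertwiners are used as in \cite{Be,CN}, and asymptotically central averages as in \cite{LR}.

\section{Notation and preliminaries}

All groups are discrete, and we identify a group element with its point mass. We write $[x,y]=xyx^{-1}y^{-1}$, and $G^{(d)}$ for the $d$-th derived subgroup. Let $\Sol_d$ be the class of groups having a subgroup $G_0$ of finite index with $G_0^{(d)}=1$. One can take $G_0$ normal, and $\Sol_d$ is closed under subgroups and quotients.

For $a\in\ell^1(G)$ put $\eps(a)=\sum_g a(g)$, and let $a\res{S}$ be the function equal to $a$ on $S\subseteq G$ and to zero elsewhere. The set of finitely supported probability measures on $G$ is $P(G)$. If $G$ is amenable and finitely many $b\in\ell^1(G)$ with $\eps(b)=1$ are given, Reiter's condition provides $\mu\in P(G)$ making all $\|b\mu-\mu\|_1$ and $\|\mu b-\mu\|_1$ as small as we wish.

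A \emph{$G$-module} is a complex Banach space $V$ on which $G$ acts by linear isometries. The operator norm of $a\in\ell^1(G)$ on $V$ is $\|a\|_V$. A product of linear spaces means the linear span of the products. For a subgroup $L$, let $\Delta(L)$ be the span of $\{1-l:l\in L\}$. If $L$ is amenable, Reiter's condition gives
\begin{equation}\label{mean}
\inf_{e\in P(L)}\|ev\|=0\qquad\text{for } v\in\overline{\Delta(L)V}.
\end{equation}
In particular, $\overline{\Delta(L)V}$ contains no non-zero $L$-fixed vector.

\begin{defn}
A $G$-module $V$ has a \emph{gap} if $\|\mu\|_V<1$ for some $\mu\in P(G)$. It is \emph{null} if $aV=0$ for some $a\in\ell^1(G)$ with $\eps(a)=1$. The group $G$ has the \emph{annihilation property} if every $G$-module with a gap is null.
\end{defn}

For amenable $G$, a module has no gap exactly when it has almost invariant unit vectors. Indeed, such vectors are then obtained by applying almost invariant measures. The annihilation property passes to quotient groups, and a group has it if all its finitely generated subgroups do.

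\begin{lem}\label{universal}
Suppose that $K/N$ has the annihilation property, and let $\mu\in P(K)$. There is $b\in\ell^1(K)$ with $\eps(b)=1$ that annihilates every $K$-module $V$ on which $N$ acts trivially and $\|\mu\|_V\le\frac12$.
\end{lem}

\begin{proof}
It suffices to treat modules generated by one vector, and up to isometry these form a set. Their $\ell^1$-direct sum is a $K/N$-module with a gap, so it is null. Lift an annihilating function to $K$.
\end{proof}

\begin{lem}\label{nilpotent}
Virtually nilpotent groups have the annihilation property.
\end{lem}

\begin{proof}
We may assume that $G$ is finitely generated, hence of polynomial growth. Let $\mu\in P(G)$ and $\|\mu\|_V<s<1$. Replacing $\mu$ by $\mu^*\mu$, we may assume that $\mu=\mu^*$. By Dixmier's estimate \cite{Di}, $\|\exp(it\mu)\|_1=O(|t|^k)$ as $|t|\to\infty$, for some integer $k$. Hence, for smooth $f$ supported in $[s,2]$, Fourier inversion shows that $f(\mu)\in C^*(G)$ belongs to $\ell^1(G)$, with norm at most a constant times $\|f\|_{C^{k+2}}$. Choose such an $f$ with $f(1)=1$, and put $f_n(t)=t^{-n}f(t)$. Then $\eps(f(\mu))=1$ and
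\[
\|f(\mu)\|_V\le\|\mu\|_V^n\,\|f_n(\mu)\|_1=O\big(n^{k+2}(\|\mu\|_V/s)^n\big).
\]
Thus $f(\mu)V=0$.
\end{proof}

\begin{lem}\label{kesten}
If $G$ is amenable and $V$ has a gap, then $\|\nu\|_V<\frac12\nu(1)$ for some $\nu\in P(G)$.
\end{lem}

\begin{proof}
Take a symmetric $\mu\in P(G)$ with $\|\mu\|_V<1$. By Kesten's theorem \cite{Ke}, $\mu^{2n}(1)^{1/2n}\to1$. So $\nu=\mu^{2n}$ works for large $n$.
\end{proof}

A \emph{character} of a group $D$ is a homomorphism $\chi:D\to\T$. For $\kappa\in\ell^1(D)$ put $\hat\kappa(\chi)=\sum_d\kappa(d)\chi(d)$. Let $P(D,\chi)$ be the convex hull of $\{\overline{\chi(d)}\,d:d\in D\}$, so that $\hat e(\chi)=1$ for $e\in P(D,\chi)$. If $D$ is normal in $G$, we write $G_\chi$ for the stabilizer of $\chi$. The \emph{fibre} of a $G$-module $V$ at $\chi$ is the $G_\chi$-module
\[
V_\chi=\{v\in\ell^\infty(\mathbb{N},V)/c_0(\mathbb{N},V): dv=\chi(d)v\text{ for all }d\in D\}.
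\]

\begin{lem}\label{fibre}
Let $D$ be a countable amenable normal subgroup of $G$, and let $\chi$ be a character of $D$.
\begin{enumerate}
\item[(i)] $\|a\res{G_\chi}\|_{V_\chi}\le\|a\|_V$ for all $a\in\C G$.
\item[(ii)] If $a\in\C G_\chi$ and $\|a\|_{V_\chi}<\frac12$, then $\|ae\|_V<\frac12$ for some $e\in P(D,\chi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $e_k\in P(D,\chi)$ with $\|de_k-\chi(d)e_k\|_1\to0$ for all $d\in D$. Then $\hat e_k(\chi')\to0$ for every character $\chi'\ne\chi$. If $v\in V_\chi$, then $D$ acts on $gv$ by the character $d\mapsto\chi(g^{-1}dg)$. Hence $e_kav\to a\res{G_\chi}v$, which proves (i).

For unit vectors $v_k\in V$, the sequence $(e_kv_k)$ defines an element of the unit ball of $V_\chi$. Hence $\limsup_k\|ae_k\|_V\le\|a\|_{V_\chi}$, which proves (ii).
\end{proof}

Let $D$ be abelian. For closed $E\subseteq\hat D$, let $\jj(E)$ be the ideal of those $\kappa\in\ell^1(D)$ for which $\hat\kappa$ vanishes near $E$. We use the following classical facts \cite[\S2.6 and \S7.2]{Ru}.
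\begin{enumerate}
\item[(F1)] The algebra $\ell^1(D)$ is regular. In particular, $\jj(E)$ has hull $E$ and lies in every closed ideal whose hull is contained in $E$. For $\kappa\in\jj(E)$ there is $\kappa'\in\jj(E)$ with $\kappa'\kappa=\kappa$.
\item[(F2)] If $\hat\kappa(\chi)=0$ and $\eta>0$, then $\|\kappa\kappa'\|_1<\eta$ for some $\kappa'$ whose transform equals $1$ near $\chi$.
\item[(F3)] If $l\in D$ and $\chi(l)=1$ for all $\chi\in E$, then $1-l\in\overline{\jj(E)}$.
\end{enumerate}
Here (F3) follows from (F2) for the cyclic group $\gen{l}$. The next lemma is a form of Wiener's localization principle.

\begin{lem}\label{local}
Let $W$ be a $(K\times D)$-module with $D$ abelian, and let $\mu\in P(K)$. Suppose that $b\in\ell^1(K)$ annihilates every closed $K$-invariant subspace of $W$ on which $\mu$ has norm at most $\frac12$. If $\|\mu e\|_W<\frac12$ for some $e\in P(D,\chi)$, then $\chi$ is not in the hull of the closed ideal $\{\kappa\in\ell^1(D):b\kappa W=0\}$.
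\end{lem}

\begin{proof}
By (F2), choose $\kappa'$ with transform $1$ near $\chi$ and $\|(1-e)\kappa'\|_1<\frac12-\|\mu e\|_W$. On the $K$-invariant subspace $W'=\{w:\kappa'w=w\}$ we have $\mu=\mu e+\mu(1-e)\kappa'$. Hence $bW'=0$. By regularity there is $\kappa$ with $\hat\kappa(\chi)=1$ and $\kappa'\kappa=\kappa$. Then $\kappa W\subseteq W'$, so $b\kappa W=0$.
\end{proof}

\section{Abelian normal subgroups}\label{abelian}

In this section $G$ is countable and amenable, and $D$ is an abelian normal subgroup. For $g\in G$, the set $L_g=\{[g,d]:d\in D\}$ is a subgroup of $D$, and $g$ fixes $\chi\in\hat D$ exactly when $\chi$ is trivial on $L_g$. For a finite set $S\subseteq G$ and a $G$-module $V$, put
\[
L_S=\prod_{g\in S}L_g=[\gen S,D],\qquad
\p_S=\prod_{g\in S}\Delta(L_g)\,\C D,\qquad
N_S(V)=\overline{\Delta(L_S)V}.
\]
The middle product is a product of ideals of $\C D$, with $\p_\emptyset=\C D$. Since $L_S$ is normal in $\gen SD$, the subspace $N_S(V)$ is invariant under this group. The actions of $\gen S$ and $D$ on $V/N_S(V)$ commute.

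\begin{defn}
Let $S\subseteq F\subseteq G$ be finite. An \emph{$(F,S)$-annihilator} of $V$ is an element $b\in\ell^1(\gen S)$ with $\eps(b)=1$ and $b\,\p_{F\setminus S}V\subseteq N_S(V)$.
\end{defn}

Informally, $b$ vanishes on the stratum of those characters whose stabilizer meets $F$ in $S$.

\begin{lem}\label{stratum}
Let $S\subseteq F$ and $\mu\in P(\gen S)$. Suppose that for every $\chi\in\hat D$ with $F\cap G_\chi=S$ there is $e\in P(D,\chi)$ with $\|\mu e\|_V<\frac12$. Let $b\in\ell^1(\gen S)$, with $\eps(b)=1$, annihilate every closed $\gen S$-invariant subspace of $V/N_S(V)$ on which $\mu$ has norm at most $\frac12$. Then $b$ is an $(F,S)$-annihilator of $V$.
\end{lem}

\begin{proof}
The closed ideal $I=\{\kappa\in\ell^1(D):b\kappa V\subseteq N_S(V)\}$ contains $\Delta(L_S)$, so every $\chi$ in its hull is fixed by $S$. By Lemma~\ref{local}, applied to $V/N_S(V)$, such a $\chi$ is also fixed by some $g\in F\setminus S$. Let $l_g\in L_g$ for $g\in F\setminus S$. By (F3), $\prod_g(1-l_g)$ is a limit of functions whose transforms vanish near the hull of $I$. By (F1) it belongs to $I$. Thus $\p_{F\setminus S}\subseteq I$.
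\end{proof}

The constant in the following estimate depends only on the number of strata.

\begin{lem}\label{estimate}
Let $T\subseteq G$ be finite and $v\in V$. For each $S\subseteq T$, let $b_S\in\ell^1(\gen S)$ satisfy $b_S\,\p_{T\setminus S}\,v\subseteq N_S(V)$. Then, for all $\mu\in P(G)$,
\[
\|\mu v\|\le 2^{2^{|T|}}\max_{S\subseteq T}\|\mu-\mu b_S\|_1\,\|v\|.
\]
\end{lem}

\begin{proof}
We first claim that for $S\subseteq T$, $w\in N_S(V)$ and $\eta>0$ there is $e\in P(L_S)$ with
\begin{equation}\label{quasi}
\|ew\|<\eta\quad\text{and}\quad\|eb_S-b_Se\|_1<\eta.
\end{equation}
By \eqref{mean}, choose $e'\in P(L_S)$ with $\|e'w\|<\eta$. For a finite non-empty $\Lambda\subseteq\gen S$ put
\[
e''=\prod_{h\in\Lambda}h^{-1}e'h,\qquad e=\frac1{|\Lambda|}\sum_{h\in\Lambda}he''h^{-1}.
\]
Since $L_S$ is abelian, each $he''h^{-1}$ lies in $P(L_S)e'$, so $\|ew\|<\eta$. Also $\|geg^{-1}-e\|_1\le|g\Lambda\triangle\Lambda|/|\Lambda|$ for $g\in\gen S$. A sufficiently good F{\o}lner set $\Lambda$ therefore gives \eqref{quasi}.

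List the subsets of $T$ as $S_1=T,S_2,\dots,S_n=\emptyset$, in order of non-increasing size. We choose $e_j\in P(L_{S_j})$ successively. Put $\psi_j=\prod_{i<j}(1-e_i)$. If $g\in T\setminus S_j$, then $S_j\cup\{g\}=S_i$ for some $i<j$, and
\[
1-e_i\in\Delta(L_g)\C D+\Delta(L_{S_j})\C D.
\]
Different $g$ give different $i$, so $\psi_j\in\p_{T\setminus S_j}+\Delta(L_{S_j})\C D$. Hence $w=b_{S_j}\psi_jv$ lies in $N_{S_j}(V)$, and we choose $e_j$ as in \eqref{quasi}. Then
\[
\|b_{S_j}e_j\psi_jv\|\le\eta(1+2^n\|v\|).
\]
Since $e_n=1$, we have $\sum_je_j\psi_j=1$, and $\|e_j\psi_j\|_1\le2^{j-1}$. Consequently
\[
\|\mu v\|\le\sum_{j=1}^n2^{j-1}\|\mu-\mu b_{S_j}\|_1\|v\|+n\eta(1+2^n\|v\|).
\]
Now let $\eta\to0$.
\end{proof}

We can now glue the annihilators of the strata.

\begin{pro}\label{glue}
Suppose that $K/(K\cap[K,D])$ has the annihilation property for every finitely generated subgroup $K$ of $G$. Then $G$ has the annihilation property.
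\end{pro}

\begin{proof}
Let $V$ have a gap. Choose $\nu$ as in Lemma~\ref{kesten}, and put $F=\supp\nu$. We first show that $V$ has an $(F,S)$-annihilator $b_S$ for every $S\subseteq F$. If $1\notin S$, then $\p_{F\setminus S}=0$ and we take $b_S=1$. Otherwise put $\mu=\nu\res S/\nu(S)$. By Lemma~\ref{fibre}(i), $\|\mu\|_{V_\chi}<\frac12$ whenever $F\cap G_\chi=S$. Choose $b_S$ by applying Lemma~\ref{universal} to $\gen S/(\gen S\cap L_S)$ and $\mu$. Lemmas~\ref{fibre}(ii) and~\ref{stratum} show that $b_S$ is as required.

Let $\A$ be the Banach algebra $\ell^1(G)/\{a:aV=0\}$ with the \emph{quotient} norm. It acts faithfully on $V$, and it is a $G$-module under left multiplication. Each $N_S(\A)$ is a closed right ideal. We prove, by induction on $|T|$, that $\A$ has an $(F,T)$-annihilator $a_T$ for every $T\subseteq F$.

Suppose that $a_S$ has been found for all $S\subsetneq T$. Lemma~\ref{estimate} applies to every $x\in\p_{F\setminus T}N_T(\A)$, using the functions $a_S$ for $S\subsetneq T$ and the function $1$ for $S=T$. By amenability there is thus $\mu\in P(\gen T)$ with
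\begin{equation}\label{half}
\|\mu x\|\le\tfrac12\|x\|\qquad\text{for all }x\in\p_{F\setminus T}N_T(\A).
\end{equation}
Let $C$ be the space of $L_T$-fixed vectors in $\ell^\infty(\mathbb{N},N_T(\A))/c_0(\mathbb{N},N_T(\A))$. The groups $\gen T$ and $D$ act on $C$, and their actions commute. Hence $C'=\overline{\p_{F\setminus T}C}$ is a module over $\gen T/(\gen T\cap L_T)$, and it has a gap by \eqref{half}. By hypothesis there is $c\in\ell^1(\gen T)$ with $\eps(c)=1$ and $cC'=0$.

Fix $\psi\in\p_{F\setminus T}$, and choose $e_k\in P(L_T)$ with $\|le_k-e_k\|_1\to0$ for all $l\in L_T$. For any indices $m(k)\ge k$, the sequence $(e_k-e_{m(k)})_k$ defines an element of $C$. Hence $c\psi(e_k-e_{m(k)})\to0$ in $\A$. This says that $(c\psi e_k)$ is a Cauchy sequence in $\A$. Let $w$ be its limit. Since $\gen TD$ normalizes $L_T$, we have
\[
lw=w\quad(l\in L_T),\qquad w-c\psi\in N_T(\A).
\]
For $v\in V$, the vector $b_Twv$ is therefore fixed by $L_T$. Modulo $N_T(V)$ we have
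\[
b_Twv\equiv b_Tc\psi v\equiv b_T\psi cv\equiv0.
\]
By \eqref{mean}, $b_Twv=0$. As $\A$ acts faithfully, $b_Tw=0$, and so $b_Tc\psi\in N_T(\A)$. Since $c$ does not depend on $\psi$ and $N_T(\A)$ is a right ideal, $a_T=b_Tc$ is an $(F,T)$-annihilator of $\A$. This completes the induction.

Taking $T=F$, we see that the image of $a_F$ lies in $N_F(\A)$. If $V$ were not null, $\eps$ would define a character of $\A$. That character would vanish on $N_F(\A)$, contradicting $\eps(a_F)=1$.
\end{proof}

\section{Central extensions}\label{central}

Proposition~\ref{glue} makes the last term of the derived series central, but it does not remove that term. To shorten the series we examine the preceding term.

Up to and including Lemma~\ref{uniform}, $G$ is countable and amenable, and $Z\subseteq M$ are normal subgroups such that $Z$ is central in $G$ and $[M,M]\subseteq Z$. For $\omega\in\hat Z$, the map $(m,m')\mapsto\omega([m,m'])$ is a $G$-invariant bicharacter of $M$. Its kernel
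\[
M_\omega=\{m\in M:\omega([m,m'])=1\text{ for all }m'\in M\}
\]
is normal in $G$ and contains $Z$. Let $r_\omega(g)\in\mathbb{N}\cup\{\infty\}$ be the index, in the abelian group $M/M_\omega$, of the subgroup fixed by $g$. The function $r_\omega$ is submultiplicative and invariant under inversion and conjugation. The condition $r_\omega(g)>R$ is witnessed by finitely many inequalities $\omega(z)\ne1$, so $\{\omega:r_\omega(g)\le R\}$ is closed.

\begin{lem}\label{index}
Let $T\subseteq G$ be finite and $R\in\mathbb{N}$. There is a normal subgroup $K'$ of finite index in $\gen T$ such that $[K',M]\subseteq M_\omega$ whenever $r_\omega(g)\le R$ for all $g\in T$.
\end{lem}

\begin{proof}
Write $Q=M/M_\omega$ additively. The subgroup $Q_0$ fixed by $T$ has index at most $R^{|T|}$, and $Q_1=\sum_{g\in T}(g-1)Q$ has order at most $R^{|T|}$. The action of $k\in\gen T$ is determined by the map $k-1:Q/Q_0\to Q_1$. So the kernel of the action has index bounded independently of $\omega$. A finitely generated group has only finitely many subgroups of bounded index, and we take the intersection of these kernels.
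\end{proof}

We shall show that elements with large $r_\omega$ cannot be responsible for a gap. This rests on the next lemma, whose proof uses the usual recurrence argument for quadratic phases.

\begin{lem}\label{quadratic}
Given $R,p\in\mathbb{N}$ and $\eta>0$, there is $R'$ with the following property. Let $Q$ be an abelian group, $Q_0$ a subgroup of index at most $R$, and $\gamma_1,\dots,\gamma_p$ characters of $Q_0$. Put
\[
\Omega=\{x\in Q_0:|\gamma_i(x)-1|<\eta\text{ for all }i\}.
\]
Let $\beta$ be a bicharacter of $Q$ whose left kernel has index at least $R'$. Then there are $x,y\in\Omega$ with $|\beta(x,x)-1|<\eta$ and $|\beta(x,y)-1|\ge1$.
\end{lem}

\begin{proof}
We measure density with a fixed invariant mean on $Q$. By the pigeonhole principle and translation invariance, the set where $q$ given characters of $Q_0$ are all within $\theta$ of $1$ has density at least some $c(R,q,\theta)>0$.

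Choose $n$ so that among any $n+1$ points of $\T$ two are at distance less than $\eta/2$, and put $\theta=\eta/(2n^2)$. Call $(x_1,\dots,x_n)\in Q_0^n$ good if all $\gamma_i(x_j)$, and all $\beta(x_j,x_k)$ with $j\ne k$, are within $\theta$ of $1$. Once $x_1,\dots,x_{j-1}$ are fixed, the conditions on $x_j$ involve at most $p+2n$ characters. Thus the good tuples have iterated mean at least $c(R,p+2n,\theta)^n$, where we average over the last variable first.

For a good tuple, two of the partial products $\prod_{j\le k}\beta(x_j,x_j)$, $0\le k\le n$, are at distance less than $\eta/2$. Hence some sum $x_{k+1}+\dots+x_l$ with $k<l$ lies in
\[
\Omega'=\{x\in\Omega:|\beta(x,x)-1|<\eta\}.
\]
For fixed $k<l$, the iterated mean of this event is the density of $\Omega'$. So $\Omega'$ has density at least $c=n^{-2}c(R,p+2n,\theta)^n$.

Suppose that $x$ satisfies $|\beta(x,y)-1|<1$ for all $y\in\Omega$. Then the character $\beta(x,\cdot)$ has real part at least $\frac12$ on $\Omega$. By Bessel's inequality for the indicator of $\Omega$, there are at most $4/c$ such characters. These $x$ therefore form a set of density at most $4/(cR')$. If $R'>4/c^2$, this set cannot contain $\Omega'$.
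\end{proof}

\begin{lem}\label{restrict}
Let $H$ be a subgroup of $G$. For $n\in\mathbb{N}$, let $V_n$ be a non-zero $HM$-module on which $Z$ acts by a character $\omega_n$ and $M_{\omega_n}$ acts by scalars. Let $W$ be the ultraproduct of the $V_n$ along a free ultrafilter $\mathcal U$, and consider the normal subgroup
\[
B=\{h\in H:\lim\nolimits_{\mathcal U}r_{\omega_n}(h)<\infty\}
\]
of $H$. For every $a\in\C H$, the spectral radius of $a\res B$ on $W$ is at most $\|a\|_W$.
\end{lem}

\begin{proof}
Let $\mathbf M$ be the group of isometries of $W$ induced by sequences in $M$. It is normalized by $H$, and its commutators are scalars. Let $g\in H\setminus B$, and let $\mathcal T$ be a finite set of operators, each coming from $B$ or from $\mathbf M$. We claim that there are $x,y\in\mathbf M$ such that, with $x'=gxg^{-1}$,
\begin{equation}\label{triple}
x,x',y\text{ commute with }\mathcal T,\qquad xx'=x'x,\qquad[x,y]\ne[x',y].
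\end{equation}

After adding $g^{-1}\mathcal Tg$ to $\mathcal T$, the first condition need only be arranged for $x$ and $y$. For $t=(t_n)\in\mathcal T$ we have $t_nmt_n^{-1}=\gamma_{t,n}(m)m$ on $V_n$, where $\gamma_{t,n}$ is a character of a subgroup of $M/Z$. This subgroup has index $r_{\omega_n}(t)$ if $t$ comes from $B$, and index $1$ if $t\in\mathbf M$. These indices are bounded along $\mathcal U$. On the other hand, the left kernel of the bicharacter
\[
\beta_n(m,m')=\omega_n([[g,m],m'])
\]
of $M/Z$ has index $r_{\omega_n}(g)$, which tends to infinity along $\mathcal U$. Apply Lemma~\ref{quadratic} to the $\gamma_{t,n}$ and $\beta_n$, with $\eta$ tending to zero sufficiently slowly along $\mathcal U$. Since $\beta_n(m,m)=\omega_n([gmg^{-1},m])$, the resulting sequences satisfy \eqref{triple}.

Put $b=a\res B$, and let $g_1,\dots,g_p$ be the elements of $\supp(a)\setminus B$. Choose $x_j,x_j',y_j$ for $g_j$ successively, with
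\[
\mathcal T=(\supp(a)\cap B)\cup\{x_i,x_i':i<j\}.
\]
The operators $b,x_j,x_j'$ and the inverses of $x_j,x_j'$ generate a commutative unital Banach algebra. Let $\varphi$ be a character of it such that $|\varphi(b)|$ is the spectral radius of $b$. Conjugation by $y_j$ is an automorphism of this algebra. It fixes $b$ and the $x_i,x_i'$ with $i<j$, and it multiplies $x_j$ and $x_j'$ by different scalars. Composing $\varphi$ with these automorphisms where necessary, in the order $j=1,\dots,p$, we arrange that $\varphi(x_j)\ne\varphi(x_j')$ for all $j$.

Let $e_k$ be the product of the averages $\frac1k\sum_{i<k}(\overline{\varphi(u)}u)^i$, where $u$ runs through all $x_j$ and $x_j'$. Then $\|e_k\|\le1$, $\varphi(e_k)=1$, and $\|ue_k-\varphi(u)e_k\|\le2/k$ for these $u$. From $x_j'g_j=g_jx_j$ we obtain
\[
|\varphi(x_j')-\varphi(x_j)|\,\|e_kg_je_k\|\le4/k.
\]
Hence $|\varphi(b)|\le\|e_kbe_k\|\le\|e_kae_k\|+O(1/k)\le\|a\|_W+O(1/k)$.
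\end{proof}

\begin{lem}\label{uniform}
Let $V$ be a $G$-module with a gap. There are a finite set $F\subseteq G$ containing $1$ and an integer $R$ with the following property. If $\omega\in\hat Z$, if $\chi$ is a character of $M_\omega$ extending $\omega$, and if $v\in V_\chi$, then
\[
\max\{\|gv-v\|:g\in F\cap G_\chi,\ r_\omega(g)\le R\}\ge\|v\|/R.
\]
\end{lem}

\begin{proof}
Let $\nu$ be as in Lemma~\ref{kesten}, and put $F=\supp\nu$. Suppose that for each $n$ the inequality with $R=n$ fails for some $\omega_n$, $\chi_n$ and a unit vector $v_n$. Passing to a subsequence, we may assume that $F_0=F\cap G_{\chi_n}$ is constant. Note that $M\subseteq G_{\chi_n}$.

Apply Lemma~\ref{restrict} with $H=\gen{F_0}$, $V_n=V_{\chi_n}$ and $a=\nu\res{F_0}$. By Lemma~\ref{fibre}(i), $\|a\|_W<\frac12\nu(1)$. But the unit vector $(v_n)\in W$ is fixed by $F_0\cap B$. So $a\res B$ has the eigenvalue $\nu(F_0\cap B)\ge\nu(1)$, a contradiction.
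\end{proof}

\begin{pro}\label{extension}
Let $d\ge2$, and suppose that all groups in $\Sol_d$ have the annihilation property. If $G$ is countable, $Z$ is central in $G$ and $G/Z\in\Sol_d$, then $G$ has the annihilation property.
\end{pro}

\begin{proof}
Choose a normal subgroup $G_0\supseteq Z$ of finite index with $G_0^{(d)}\subseteq Z$, and put $M=G_0^{(d-1)}Z$. Let $V$ be a $G$-module with a gap, and take $F$ and $R$ from Lemma~\ref{uniform}. For $T\subseteq F$ define
\[
E_T=\{\omega\in\hat Z:r_\omega(g)\le R\text{ for all }g\in T\},\qquad
\Omega_T=E_T\setminus\bigcup_{T\subsetneq T'\subseteq F}E_{T'}.
\]
The set $E_T$ is closed and contains the trivial character. We fix $T$ during the first three steps.

\emph{Step 1: shortening the derived series.} With $K'$ as in Lemma~\ref{index}, put
\[
\Gamma=\gen TM,\qquad\Gamma_0=(K'\cap G_0)M,\qquad
D_T=\bigcap_{\omega\in E_T}M_\omega,\qquad Z_T=\bigcap_{\omega\in E_T}\ker\omega.
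\]
Then $\Gamma_0\subseteq G_0$ is normal of finite index in $\Gamma$, and we have $[\Gamma_0,M]\subseteq D_T$ and $[D_T,M]\subseteq Z_T$. We claim that
\begin{equation}\label{short}
(K\cap\Gamma_0)^{(d)}\subseteq[K,D_T]Z_T\qquad\text{for every subgroup }K\subseteq\Gamma.
\end{equation}
The right-hand side is normal in $KM$, and we compute modulo it. For $H=K\cap\Gamma_0$ we have $[[H,M],H]=1$, so $[[H,H],M]=1$ by the three subgroups lemma. Since $d\ge2$, the group $H^{(d-1)}$ lies in both $[H,H]$ and $M$. It is therefore abelian in the quotient, which proves \eqref{short}.

By \eqref{short} and Proposition~\ref{glue}, applied to the abelian normal subgroup $D_T/Z_T$, the group $\Gamma/Z_T$ has the annihilation property.

\emph{Step 2: a uniform gap over $\Omega_T$.} For $S\subseteq T$ choose $\mu_S\in P(\gen S)$ with $\|g\mu_S-\mu_S\|_1<1/(2R)$ for all $g\in S$. Choose $b_S$ by applying Lemma~\ref{universal} to $\mu_S$ and the group $\gen S/(\gen S\cap\Gamma_0)^{(d)}\in\Sol_d$.

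Let $\omega\in\Omega_T$. The group $D=M_\omega/\ker\omega$ is abelian, and $V_\omega$ is a module over $D\rtimes G$. We apply Section~\ref{abelian} to this semidirect product, and show that $b_S$ is a $(T,S)$-annihilator of $V_\omega$.

Let $\chi\in\hat D$ with $T\cap G_\chi=S$. If $\chi$ does not extend $\omega$, averaging over a cyclic subgroup of $Z$ gives $e\in P(D,\chi)$ with $\|e\|_{V_\omega}<\frac12$. If $\chi$ extends $\omega$, then Lemma~\ref{uniform}, applied to the vectors $\mu_Sv$, gives $\|\mu_S\|_{V_\chi}<\frac12$, and Lemma~\ref{fibre}(ii) applies. In both cases $\|\mu_Se\|_{V_\omega}<\frac12$ for some $e\in P(D,\chi)$. Moreover, $[\gen S,M_\omega]\ker\omega$ acts trivially on $V_\omega/N_S(V_\omega)$, and by \eqref{short} this group contains $(\gen S\cap\Gamma_0)^{(d)}$. Lemma~\ref{stratum} now shows that $b_S$ is a $(T,S)$-annihilator of $V_\omega$.

The $b_S$ do not depend on $\omega$. By Lemma~\ref{estimate} and amenability, there is therefore a single $\lambda_T\in P(\gen T)$ with
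\[
\|\lambda_T\|_{V_\omega}<\tfrac12\qquad\text{for all }\omega\in\Omega_T.
\]

\emph{Step 3: an annihilator over $\Omega_T$.} Choose $a_T\in\ell^1(\Gamma)$ by applying Lemma~\ref{universal} to $\Gamma/Z_T$ and $\lambda_T$. By (F3), $Z_T$ acts trivially on $W=V/\overline{\jj(E_T)V}$. The closed ideal
\[
I_T=\{\kappa\in\ell^1(Z):a_T\kappa W=0\}
\]
contains $\jj(E_T)$. By Step 2 and Lemmas~\ref{fibre}(ii) and~\ref{local}, its hull is contained in $E_T\setminus\Omega_T$.

\emph{Step 4: multiplying the annihilators.} List the subsets of $F$ as $T_1,\dots,T_n$, in order of non-increasing size. Put
\[
Y_i=E_{T_1}\cup\dots\cup E_{T_i},\qquad V_i=\overline{\jj(Y_i)V}.
\]
Since $Y_0=\emptyset$ and $Y_n=\hat Z$, we have $V_0=V$ and $V_n=0$. Let $\kappa\in\jj(Y_{i-1})$. The hull of $I_{T_i}$ lies in $Y_{i-1}$, so $\kappa\in I_{T_i}$ by (F1). Choose $\kappa'\in\jj(Y_{i-1})$ with $\kappa'\kappa=\kappa$. As $Z$ is central,
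\[
a_{T_i}\kappa V=\kappa'a_{T_i}\kappa V\subseteq\kappa'\,\overline{\jj(E_{T_i})V}\subseteq V_i.
\]
Thus $a_{T_i}V_{i-1}\subseteq V_i$. The function $a_{T_n}\cdots a_{T_1}$ has sum one and annihilates $V$.
\end{proof}

\begin{thm}\label{banach}
Every locally virtually solvable group $G$ has the annihilation property. That is, if $G$ acts by linear isometries on a Banach space without almost invariant unit vectors, then some $a\in\ell^1(G)$ with $\sum_ga(g)=1$ acts as zero.
\end{thm}

\begin{proof}
It suffices to treat finitely generated groups in $\Sol_d$, and we use induction on $d$. The case $d=1$ is covered by Lemma~\ref{nilpotent}. Let $G\in\Sol_{d+1}$ be finitely generated. It has an abelian normal subgroup $D$ with $G/D\in\Sol_d$. For every subgroup $K$, the group $K/(K\cap[K,D])$ is a central extension of $K/(K\cap D)\in\Sol_d$. It has the annihilation property by Lemma~\ref{nilpotent} if $d=1$, and by Proposition~\ref{extension} if $d\ge2$. Now apply Proposition~\ref{glue}.
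\end{proof}

\section{Ideal intersection property of $\ell^1(G)$ and $\ell^1(\Sigma)$}\label{ideals}

From now on representations are unitary. We write $\ker\pi$ for the kernel of $\pi$ in $C^*(G)$, and put $\ker_1\pi=\ell^1(G)\cap\ker\pi$. The $C^*$-algebra generated by $\pi(H)$ is $C^*_\pi(H)$. As usual, $\rho\prec\pi$ means $\ker\pi\subseteq\ker\rho$.

The first lemma extends the totality statement of \cite[Lemma 3.5]{ST}. In the separable case it follows from the Gootman--Rosenberg theorem \cite{GR}. We include a direct proof.

\begin{lem}\label{total}
Let $G$ be amenable, $D$ a normal subgroup, and $\rho$ a representation with $\rho(D)$ abelian. Let $\Phi(\rho)$ be the set of states of $C^*_\rho(G)$ that restrict to a character on $D$. If $a\in C^*_\rho(G)$ is positive and $\varphi(a)=0$ for all $\varphi\in\Phi(\rho)$, then $a=0$.
\end{lem}

\begin{proof}
Write $C^*_\rho(D)=C(Y)$, so that $G$ acts on $Y$ by conjugation. If a state restricts to a finitely supported measure on $Y$, its GNS vector is a finite sum of joint eigenvectors of $D$. Each of them is annihilated by $a^{1/2}$, so the state vanishes at $a$.

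Let $\Lambda\subseteq G$ be finite and non-empty, and let $\eta>0$. By weak$^*$ compactness, each $y\in Y$ has an open neighbourhood $U_y$ such that $\varphi(a)\le\eta$ for all states $\varphi$ whose measure is supported in $\Lambda\overline{U_y}$. Take a finite partition of unity $(f_i)$ subordinate to these neighbourhoods, and put
\[
h_i=\Big(\frac1{|\Lambda|}\sum_{g\in\Lambda}\rho(g)f_i\rho(g)^*\Big)^{1/2},\qquad\Theta(x)=\sum_ih_ixh_i.
\]
The map $\Theta$ is unital and completely positive. Every state satisfies $\varphi(h_iah_i)\le\eta\varphi(h_i^2)$, so $\|\Theta(a)\|\le\eta$. For $g\in G$ put $h_i'=\rho(g)h_i\rho(g)^*$. Then $\Theta(\rho(g))=(\sum_ih_ih_i')\rho(g)$, and
\[
1-\sum_ih_ih_i'=\frac12\sum_i(h_i-h_i')^2\le\frac12\sum_i|h_i^2-(h_i')^2|\le\frac{|g\Lambda\triangle\Lambda|}{2|\Lambda|}.
\]
As $\Lambda$ runs through a F{\o}lner net, $\Theta(x)\to x$ for every $x$. Hence $\|a\|\le\eta$, and $\eta$ was arbitrary.
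\end{proof}

\begin{lem}\label{mackey}
Let $G$, $D$ and $\rho$ be as in Lemma~\ref{total}, and let $\pi$ be a representation of $G$. Suppose that $\rho'\prec\pi\res{G_\chi}$ whenever $\chi$ is a character of $D$ and $\rho'\prec\rho\res{G_\chi}$ is a non-zero representation in which $D$ acts by $\chi$. Then $\rho\prec\pi$.
\end{lem}

\begin{proof}
A state $\varphi$ of $C^*(G)$ that restricts to $\chi$ has $D$ in its multiplicative domain. Hence $\chi(d)\varphi(g)=\varphi(g)\chi(g^{-1}dg)$, and $\varphi$ vanishes outside $G_\chi$. So it is the only state extension of its restriction to $C^*(G_\chi)$.

Let $\varphi\in\Phi(\rho)$. The hypothesis applies to the GNS representation of $\varphi\res{G_\chi}$, so this restriction is a state of $C^*_\pi(G_\chi)$. It extends to a state of $C^*_\pi(G)$, which must be $\varphi$. Thus $\varphi(x^*x)=0$ for all $x\in\ker\pi$ and all $\varphi\in\Phi(\rho)$. By Lemma~\ref{total}, $\rho(x)=0$.
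\end{proof}

Theorem~\ref{banach} will give information about maximal ideals. We therefore show that maximal ideals of subgroup algebras suffice to compare representations. Write $\rho\lhd\pi$ if the following holds: whenever $H$ is a subgroup and $\sigma\prec\rho\res H$ is a representation with $C^*_\sigma(H)$ simple, then $\sigma\prec\pi\res H$. This relation survives restriction to a subgroup. It also survives replacing $\rho$ by a representation weakly contained in it.

\begin{pro}\label{maximal}
If $G$ is locally virtually solvable and $\rho\lhd\pi$, then $\rho\prec\pi$.
\end{pro}

\begin{proof}
Weak containment can be tested on finitely generated subgroups. Every primitive ideal of the $C^*$-algebra of a finitely generated virtually nilpotent group is maximal \cite{Po,Ec}. Hence the statement holds when $\rho(G)$ is virtually nilpotent.

We now argue by induction, for countable $G$. Assume that the statement holds when the image of $\rho$ is in $\Sol_d$, where $d\ge1$. Let $G_0$ be normal of finite index in $G$, with $\rho(G_0^{(d+1)})=1$. We make three reductions.

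First apply Lemma~\ref{mackey} with $D=G_0^{(d)}$. Replacing $G$, $G_0$, $\rho$, $\pi$ by $G_\chi$, $G_0\cap G_\chi$, $\rho'$, $\pi\res{G_\chi}$, we may assume that $\rho(G_0^{(d)})$ consists of scalars. If $d=1$, then $\rho(G)$ is virtually nilpotent and we are done. So let $d\ge2$, and put $M=G_0^{(d-1)}$.

Next apply Lemma~\ref{mackey} to the preimage in $M$ of the centre of $\rho(M)$. The stabilizers that occur contain $M$, and the scalar commutators of $M$ are the same in $\rho'$ as in $\rho$. Keeping $M$ and making the same replacements, we may assume that the centre of $\rho(M)$ consists of scalars. We still have $G_0^{(d-1)}\subseteq M$.

Finally, let $D$ be the group of all $g$ for which $\rho(g)$ is a scalar $\chi(g)$. Let $\pi'\prec\pi$ be the sum of the GNS representations of the states of $C^*_\pi(G)$ that restrict to $\chi$. As $\chi$ is $G$-invariant, $D$ acts by $\chi$ in $\pi'$. We claim that $\rho\lhd\pi'$. Let $\sigma\prec\rho\res H$ generate a simple algebra. Since $C^*_\rho(HD)=C^*_\rho(H)$, it extends to a representation $\tilde\sigma\prec\rho\res{HD}$ in which $D$ acts by $\chi$. Then $\tilde\sigma\prec\pi\res{HD}$, so the vector states of $\tilde\sigma$ extend to states of $C^*_\pi(G)$. These restrict to $\chi$, and the claim follows.

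Replace $\pi$ by $\pi'$ and divide $G$ by $\ker\chi$. Now $\rho$ is injective on $G$, and the centre $Z$ of $M$ acts in both representations by the same injective character $\omega$. Thus $Z$ is central in $G$, $[M,M]\subseteq Z$ and $M_\omega=Z$.

Put $B=\{g\in G:r_\omega(g)<\infty\}$. By Lemma~\ref{index}, a finitely generated subgroup $K$ of $B$ has a subgroup $K'\subseteq G_0$ of finite index with $[K',M]\subseteq Z$. The three subgroups lemma gives $[[K',K'],M]=1$. Since $(K')^{(d-1)}\subseteq[K',K']\cap M$, it follows that $K\in\Sol_d$. By the induction hypothesis, $\rho\res B\prec\pi\res B$.

Let $E_B:C^*(G)\to C^*(B)$ be the conditional expectation extending $a\mapsto a\res B$. Apply Lemma~\ref{restrict} with every $V_n$ equal to the Hilbert space of $\pi$. It gives $\|\pi(E_B(a))\|\le\|\pi(a)\|$ for self-adjoint $a\in\C G$, and hence for self-adjoint $a\in C^*(G)$. If $x\in\ker\pi$, then for every $y\in C^*(G)$ the element $E_B(y^*x^*xy)$ is annihilated by $\pi$, and hence by $\rho$. This means that $x$ lies in the kernel of
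\[
\Ind_B^G(\rho\res B)\cong\rho\otimes\lambda_{G/B}.
\]
Since $G/B$ is amenable, this representation weakly contains $\rho$. So $\rho(x)=0$.
\end{proof}

We can now prove the main results.

\begin{thm}\label{groups}
Let $G$ be a locally virtually solvable discrete group. If $\pi$ and $\rho$ are representations of $G$ with $\ker_1\pi\subseteq\ker_1\rho$, then $\rho\prec\pi$. Consequently, every closed ideal $I$ of $C^*(G)$ is the closure of $I\cap\ell^1(G)$; that is, $G$ is $*$-regular.
\end{thm}

\begin{proof}
By Proposition~\ref{maximal} it suffices to prove $\rho\lhd\pi$. Let $\sigma\prec\rho\res H$ generate a simple algebra, and put $\tau=\pi\res H$. Then $\ker_1\tau\subseteq\ker_1\sigma$. A function in $\ell^1(H)$ is annihilated by $\tau\otimes\bar\sigma$ exactly when its pointwise products with all matrix coefficients of $\bar\sigma$ are annihilated by $\tau$. Therefore
\[
\ker_1(\tau\otimes\bar\sigma)\subseteq\ker_1(\sigma\otimes\bar\sigma).
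\]
As $H$ is amenable, $\sigma\otimes\bar\sigma$ weakly contains the trivial representation \cite[Theorems 2.2 and 5.1]{Be}. Hence $\eps$ vanishes on $\ker_1(\tau\otimes\bar\sigma)$. By Theorem~\ref{banach}, $\tau\otimes\bar\sigma$ has almost invariant unit vectors.

These are Hilbert--Schmidt operators $T_i$ with $\|T_i\|_2=1$ and $\|\tau(h)T_i-T_i\sigma(h)\|_2\to0$ for $h\in H$. Along a subnet,
\[
\varphi(x)=\lim_i\langle\tau(x)T_i,T_i\rangle=\lim_i\langle T_i\sigma(x),T_i\rangle
\]
defines a state of $C^*(H)$ that vanishes on both $\ker\tau$ and $\ker\sigma$. So $\ker\tau+\ker\sigma$ is a proper ideal. As $\ker\sigma$ is maximal, $\ker\tau\subseteq\ker\sigma$. This proves $\rho\lhd\pi$.

For the last assertion, take $\pi$ with kernel $I$ and $\rho$ with kernel $\overline{I\cap\ell^1(G)}$.
\end{proof}

\begin{thm}\label{systems}
Let $\Sigma=(X,G)$ be an action of a discrete amenable group on a compact Hausdorff space. Suppose that every stabilizer $G_x$ is locally virtually solvable. Then every closed ideal $I$ of $C^*(\Sigma)$ is the closure of $I\cap\ell^1(\Sigma)$.
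\end{thm}

\begin{proof}
Regard $D=C(X,\T)$ as a discrete abelian group, and put $\Gamma=D\rtimes G$. This group is amenable. The natural homomorphism $C^*(\Gamma)\to C^*(\Sigma)$ is surjective and maps $\ell^1(\Gamma)$ into $\ell^1(\Sigma)$. Let $\pi$ and $\rho$ be representations of $C^*(\Sigma)$ with kernels $I$ and $\overline{I\cap\ell^1(\Sigma)}$. Viewed as representations of $\Gamma$, they satisfy $\ker_1\pi\subseteq\ker_1\rho$.

Let $\chi$ and $\rho'$ be as in Lemma~\ref{mackey}. Then $\chi$ extends to a character of $C(X)$, so it is evaluation at a point $x$. Hence $\Gamma_\chi=D\rtimes G_x$ is locally virtually solvable. Since $\ker_1(\pi\res{\Gamma_\chi})\subseteq\ker_1\rho'$, Theorem~\ref{groups} gives $\rho'\prec\pi\res{\Gamma_\chi}$. By Lemma~\ref{mackey}, $\rho\prec\pi$, which is the assertion.
\end{proof}

\begin{cor}\label{inter}
Let $\Sigma$ be as in Theorem~\ref{systems}, and let $\tilde\pi$ be any representation of $C^*(\Sigma)$. Then every non-zero closed ideal of $\tilde\pi(C^*(\Sigma))$ has non-zero intersection with $\tilde\pi(\ell^1(\Sigma))$. Moreover, $\tilde\pi(\ell^1(\Sigma))$ has only one $C^*$-norm.
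\end{cor}

\begin{proof}
If a closed ideal $I$ strictly contains $\ker\tilde\pi$, its dense subspace $I\cap\ell^1(\Sigma)$ is not contained in $\ker\tilde\pi$. This proves the first statement.

A $C^*$-norm on $\tilde\pi(\ell^1(\Sigma))$ gives a representation of $C^*(\Sigma)$ whose kernel in $\ell^1(\Sigma)$ is that of $\tilde\pi$. By Theorem~\ref{systems}, the two representations have the same kernel in $C^*(\Sigma)$. They therefore define the same norm.
\end{proof}

\end{document}
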